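\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The optimal bound for the torsion conductor\\ of a semi-stable elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torsion conductor $m_E$ of a non-CM elliptic curve $E$ over $\Q$ is the level of the image of Galois in $GL_2(\hat\Z)$. We prove that $m_E\le 108\prod_{p\mid\Delta_E}p$ whenever $E$ is semi-stable or a quadratic twist of a semi-stable curve, and that equality holds for infinitely many semi-stable curves. For semi-stable curves with no rational point of order two we give an exact formula for $m_E$.
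\end{abstract}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ without complex multiplication. After a choice of basis, its torsion points give a representation
\[
\varphi_E:\Gal(\overline\Q/\Q)\to GL_2(\hat\Z),
\]
and Serre \cite{serre} proved that the image $G$ of $\varphi_E$ is open. Thus $G$ is determined at some finite level.

\begin{definition}
The \textbf{torsion conductor} $m_E$ is the least $m\ge1$ such that $G$ contains the kernel of $GL_2(\hat\Z)\to GL_2(\Z/m\Z)$.
\end{definition}

Let $\Delta_E$ be the minimal discriminant and $\rad(\Delta_E)$ the product of the primes dividing it. Jones \cite{jones1} showed that $m_E\ll\rad(\Delta_E)^5$ for semi-stable $E$. He obtained the same estimate for all non-CM curves on the assumption that the following question, which is still open, has a positive answer.

\begin{question}[Serre]\label{serreq}
Is there an absolute constant beyond which $G$ surjects onto $GL_2(\F_p)$, for all primes $p$ and all non-CM curves $E$ over $\Q$?
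\end{question}

Later Jones \cite{jones2} proved that
\begin{equation}\label{indexbound}
m_E\le 2\,[GL_2(\hat\Z):G]\,\rad(\Delta_E).
\end{equation}
For general curves, the index has been bounded in terms of the height by Zywina \cite{zywina1}, Furio \cite{furio}, and Bisatt, Furio and Lombardo \cite{bfl}. For semi-stable curves it is bounded absolutely, by Mazur's work \cite{mazur} and the argument of \cite{zywina1}. So in that case \eqref{indexbound} gives $m_E\ll\rad(\Delta_E)$, and the exponent $1$ cannot be lowered. However, \eqref{indexbound} is wasteful when the index is large. There is a curve of conductor $17$ and index $1536$ \cite{lmfdb}, so no uniform bound on the index can lead to a constant below $3072$. In this note we find the true constant.

\begin{theorem}\label{main}
Let $E$ be a semi-stable elliptic curve over $\Q$, or a quadratic twist of one. Then
\[
m_E\le 108\,\rad(\Delta_E).
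\]
Equality holds for infinitely many semi-stable curves, among them the curve $y^2-5xy+y=x^3$ of conductor $38$. If $E$ has a rational point of order $2$, then $m_E\le 64\,\rad(\Delta_E)$.
\end{theorem}

Such curves never have complex multiplication, since their $j$-invariants are not integral. We deduce Theorem \ref{main} from Theorem \ref{formula} below, which computes $m_E$ exactly when $E$ is semi-stable and $E(\Q)[2]=0$. The proof shows that all entanglement between division fields of coprime level is abelian. The power of $p$ in $m_E$ is then governed by the commutator subgroup of the $p$-adic image together with the inertia group at $p$. We compute with these groups by hand, and no machine classification of Galois images is used.

\begin{remark}
The constant $64$ is also optimal: according to \cite{lmfdb}, the curve 17.a1 has $m_E=1088=64\cdot17$. The hypothesis of Theorem \ref{main} cannot be dropped without changing the constant, because a curve of conductor $5^2\cdot7^2$ has $m_E=5180=148\cdot35$ \cite[Section 1]{zywina2}. We do not prove that $m_E\ll\rad(\Delta_E)$ for all non-CM curves. That statement remains conditional on Question \ref{serreq}.
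\end{remark}

\begin{notation}
The letters $p,q,\ell$ denote primes. All subgroups are closed, generation is topological, and $[g,h]=ghg^{-1}h^{-1}$. We write $\rho_p$ for the representation on the Tate module $T_pE$, and put
\[
V_p=T_pE\otimes\Q_p,\qquad G_p=\operatorname{im}\rho_p,\qquad C_p=[G_p,G_p],\qquad \alpha_p=v_p(m_E).
\]
Let $A_p\subset\Q(E[p^\infty])$ be the fixed field of $C_p$, and let $I_p$ be an inertia group at $p$. For a lattice $\Lambda\subset V_p$, let $K(\Lambda,p^n)$ be the group of automorphisms of $\Lambda$ that are trivial modulo $p^n$, and let $SK(\Lambda,p^n)$ be its subgroup of determinant $1$. Given a basis, the entries of a matrix are called $\mat abcd$, the matrix units are $E_{ij}$, and
\[
U(x)=\mat1x01,\qquad L(x)=\mat10x1 .
\]
\end{notation}

\section{Acknowledgments}

Several of the ideas used here are borrowed. Semi-stable images were studied through inertia groups by Serre \cite{serre} and Ribet \cite{ribet}. The role of the commutator subgroup is taken from Lang and Trotter \cite{lt} and Zywina \cite{zywina2}, and Furio \cite{furio} uses ramification to limit entanglement. The Frattini argument for curves with an isogeny, and the observation that it fails when two isogenous curves have the same $p$-division field, are due to Greenberg \cite{greenberg} and to Greenberg, Rubin, Silverberg and Stoll \cite{grss}. The $p$-adic images that we meet occur in the classifications \cite{rzb,sz,rszb}. In particular, the family \eqref{family} comes from a known genus zero modular curve of level $27$. For curves with no isogeny, our formula is the familiar one for Serre curves.

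\section{Proof of Theorem \ref{main}}

Fix a semi-stable curve $E$, with $\Delta=\Delta_E$ and conductor $N=\rad(\Delta)$. Let $\delta$ be the largest degree of a cyclic $\Q$-isogeny between two curves in the isogeny class of $E$. Thus $p\mid\delta$ exactly when $E[p]$ is reducible. We use three known facts.

\begin{itemize}
\item[(S1)] Let $\ell\ne p$. If $\ell\nmid N$, then $\rho_p(I_\ell)$ is trivial. If $\ell\mid N$, then by the theory of the Tate curve $\rho_p(I_\ell)$ is generated by an element $u_\ell=1+v_\ell(\Delta)\nu$, where $\nu^2=0$ and $\nu\not\equiv0\bmod p$. A $p$-isogeny multiplies $v_\ell(\Delta)$ by $p^{\pm1}$.
\item[(S2)] If $p\nmid\delta$, then $G$ surjects onto $GL_2(\F_p)$ \cite[Proposition 2.1]{edixhoven}. If $p\mid\delta$, then the composition factors of $E[p]$ are $\Z/p\Z$ and $\mu_p$, the reduction at $p$ is ordinary or multiplicative, and $I_p$ acts on $T_pE$ by $\mat\chi*01$, with $\chi$ the cyclotomic character \cite[\S\S1.11, 1.12, 5.4]{serre}.
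\item[(S3)] We have $\delta\in\{1,\dots,10,12,16,18,25\}$. Indeed, by Mazur and Kenku \cite{mazur,kenku}, $\delta\le19$ or $\delta\in\{21,25,27,37,43,67,163\}$, and $27$ occurs only for CM curves. By (S2), an isogenous curve has a rational point of order $\rad(\delta)$, and this order is at most $10$ by Mazur's torsion theorem.
\end{itemize}

Call $E$ \emph{special} if it is isogenous to a curve
\begin{equation}\label{family}
\mathcal E_s:\quad y^2+(s^3+3)xy+y=x^3\qquad(s\in\Q^\times).
\end{equation}
Put $\delta^*=3\delta$ if $E$ is special, and $\delta^*=\delta$ otherwise. Let $D$ be the discriminant of $\Q(\sqrt\Delta)$. If $\delta=p^2$ with $p$ odd, let $E_0,E_2$ be the two curves in the class that are linked by a cyclic isogeny of degree $p^2$, and let $f$ be the product of the primes $\ell$ such that
\begin{equation}\label{deff}
v_\ell(\Delta_{E_0})=v_\ell(\Delta_{E_2})\not\equiv0\pmod{\delta^*/p}.
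\end{equation}
For all other $\delta$, put $f=1$.

\begin{theorem}\label{formula}
Let $E$ be a semi-stable elliptic curve over $\Q$. If $E$ is special, then $\delta=9$.
\begin{itemize}
\item[(a)] If $\delta$ is odd, then $m_E=\lcm(2\delta^*,|D|,f)$.
\item[(b)] If $\delta$ is even, then $m_E$ divides $\kappa N$, where $\kappa$ is given by
\[
\begin{array}{c|cccccc}
\delta&2&4,\,8,\,16&6&10&12&18\\ \hline
\kappa&8&64&12&20&32&36
\end{array}
\]
\end{itemize}
\end{theorem}

We first deduce Theorem \ref{main}. In case (a), both $D$ and $f$ divide $4N$, so $m_E\mid\kappa N$ with $\kappa=4\delta^*$. This $\kappa$ equals $108$ if $E$ is special and is at most $100$ otherwise. Since $\delta$ is even exactly when $E(\Q)[2]\ne0$, both upper bounds follow for semi-stable curves.

Let $E'$ be the twist of $E$ by a quadratic Dirichlet character $\epsilon$ of conductor $F$. Its image is $\{\epsilon(\det g)g:g\in G\}$, so $m_{E'}$ divides $\lcm(m_E,F)$. Every prime dividing $NF$ is bad for $E'$. Since $F\mid4\rad(F)$ and $4\mid\kappa$, we obtain $m_{E'}\mid\kappa\rad(\Delta_{E'})$.

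For the equality, take coprime integers $r\equiv-2$ and $n\equiv1\pmod{12}$. The curve $\mathcal E_{r/n}$ has the model $y^2+a_1xy+a_3y=x^3$ with $a_1=r^3+3n^3$ and $a_3=n^9$. Its invariants are
\[
c_4=a_1(a_1^3-24a_3),\qquad \Delta=a_3^3(a_1^3-27a_3)=n^{27}r^3(r^6+9r^3n^3+27n^6).
\]
A common prime factor of these would divide both $a_1$ and $3a_3$, hence both $r$ and $3n$, which is impossible. So the model is minimal and semi-stable. Put
\[
\Psi(r,n)=rn(r^6+9r^3n^3+27n^6),
\]
which is even and prime to $3$. If it is square-free, then $N=|\Psi(r,n)|$ and $|D|=4N$, and Theorem \ref{formula} gives $m_E=108N$. This happens for $\Psi(-2,1)=-38$.

Now consider a binary form of degree at least $3$ with non-zero discriminant, whose irreducible factors have degree at most $6$. On a pair of residue classes where it has no fixed square divisor, it takes infinitely many square-free values \cite[Theorem 1]{st}, a result resting on \cite{greaves}. This applies to $\Psi$, and square-freeness forces $\gcd(r,n)=1$. Hence Theorem \ref{main} follows from Theorem \ref{formula}.

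\medskip
\noindent\emph{Proof of Theorem \ref{formula}.}
For each prime $p$, define
\[
R_p:=C_p\cdot\rho_p(I_p)\subseteq G_p .
\]
The first lemma reduces the problem to these groups.

\begin{lemma}\label{reduction}
\begin{itemize}
\item[(i)] If $p\nmid\delta$, then $G_p=GL_2(\Z_p)$.
\item[(ii)] For $n\ge1$, one has $\alpha_p\le n$ if and only if $K(T_pE,p^n)\subseteq R_p$. Moreover, $\alpha_p\ge1$ if $R_p\ne GL_2(\Z_p)$.
\item[(iii)] If $p\nmid2\delta$, then $A_p=\Q(\mu_{p^\infty})$ and $\alpha_p\le1$, with equality if and only if $p$ ramifies in $A_q$ for some $q\ne p$.
\end{itemize}
\end{lemma}

The other two lemmas treat the primes dividing $2\delta$.

\begin{lemma}\label{odd}
Let $p$ be an odd prime dividing $\delta$. Then $\alpha_p=v_p(\delta^*)$. If $\delta$ is odd, a prime $\ell\ne p$ ramifies in $A_p$ if and only if $\ell\mid f$. If $E$ is special, then $\delta=9$.
\end{lemma}

\begin{lemma}\label{two}
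If $\delta$ is odd, then $A_2=\Q(\mu_{2^\infty},\sqrt\Delta)$ and $\alpha_2=\max\{1,v_2(D)\}$. If $v_2(\delta)=1$, then $\alpha_2\le3$. In all cases $\alpha_2\le6$.
\end{lemma}

These lemmas give (a) at once. Let $\delta$ be even, so that $E$ is not special. Then $\alpha_p=v_p(\delta)$ for odd $p\mid\delta$, and $\alpha_p\le v_p(N)$ for $p\nmid\delta$. This proves (b) when $\delta$ is a power of $2$.

Suppose that an odd prime $p$ also divides $\delta$. If $E$ had good reduction at $2$, it would be ordinary, and $\#E(\F_2)$ would be divisible by $2p$ by (S2). As $\#E(\F_2)\le5$, we must have $2\mid N$. This proves (b) for $\delta=6,10,18$. If $\delta=12$, an isogenous curve has the rational torsion subgroup $\Z/2\Z\times\Z/6\Z$. Good reduction at $3$ would then contradict $\#E(\F_3)\le7$. So $6\mid N$, and $m_E\mid32N$.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Lemma \ref{reduction}.}
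For $p\ge5$, part (i) follows from (S2), the surjectivity of the determinant, and \cite[Lemma 3, p.~IV-23]{serre2}. For $p\le3$, the field $\Q(E[p])$ ramifies at some $\ell\ne p$. When $p=2$, this is because the discriminant of a cubic field has absolute value at least $23$ and $2$-adic valuation at most $3$. When $p=3$, it is because no irreducible two-dimensional representation modulo $3$ is unramified outside $3$ \cite[p.~710]{serre3}. Thus $u_\ell\not\equiv1\bmod p$, and some conjugate of $u_\ell$ in $G_p$ fixes a different line modulo $p$. In a suitable basis these two elements are $U(x)$ and $L(y)$ with $x,y$ units. They generate $SL_2(\Z_p)$, which proves (i).

It follows that $C_p=SL_2(\Z_p)$ for odd $p\nmid\delta$. If $2\nmid\delta$, then $C_2$ is the kernel in $SL_2(\Z_2)$ of the sign character $\sgn$ of $GL_2(\F_2)\simeq\mathfrak S_3$; see \cite{lt,zywina2}. If $p\mid\delta$, then $C_p$ is a pro-$p$ group. We claim that
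\begin{equation}\label{product}
[G,G]=\prod_pC_p .
\end{equation}
The left side surjects onto each factor. For $p\ge5$, a finite simple quotient of $C_p$ is $PSL_2(\F_p)$ or $\Z/p\Z$. For $C_3$ it is $\Z/3\Z$, and for $C_2$ it is $\Z/2\Z$ or $\Z/3\Z$. By Goursat's lemma, it suffices to show that $[G,G]$ surjects onto $C_2\times C_3$.

Suppose it does not. Then $\delta$ is odd, and the map from $[G,G]$ to the alternating group $\mathfrak A_3\subset GL_2(\F_2)$ factors through $C_3$. An element of $G$ with trivial $3$-adic component therefore centralizes $\mathfrak A_3$, and so has sign $1$. Hence $\sqrt\Delta\in\Q(E[3^\infty])$. By (i) and (S2), $G_3$ has only one subgroup of index $2$, so $\Q(\sqrt\Delta)=\Q(\sqrt{-3})$. By (S1), inertia groups at odd primes have order at most $2$ in $\Gal(\Q(E[2])/\Q)$. A cubic subfield of $\Q(E[2])$ thus has discriminant $-3$ or $-12$, which is impossible. This proves \eqref{product}.

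Let $H_p$ be the normal subgroup of $G_p$ consisting of the elements which, extended by $1$ at all other primes, lie in $G$. By definition, $\alpha_p$ is the least $n\ge0$ with $K(T_pE,p^n)\subseteq H_p$. By \eqref{product} and (S1), $H_p$ contains $C_p$ and the image of the wild inertia group at $p$.

On the other hand, the fixed field of $R_p$ is abelian over $\Q$ and unramified at $p$. By Kronecker--Weber it lies in the field generated by the roots of unity of order prime to $p$, so $H_p$ fixes it. Thus $H_p\subseteq R_p$, with index prime to $p$. Since $K(T_pE,p^n)$ is a pro-$p$ group for $n\ge1$, part (ii) follows.

Finally let $p\nmid2\delta$. Then $R_p=GL_2(\Z_p)$, so $\alpha_p\le1$. Let $M$ be the field generated by the torsion of order prime to $p$. By \eqref{product}, the fixed field of $H_p$ is $\Q(\mu_{p^\infty})\cap M$, and the maximal abelian subfield of $M$ is the compositum of the $A_q$ with $q\ne p$. So if $\alpha_p=1$, then $p$ ramifies in some $A_q$. Conversely, suppose a Dirichlet character of $A_q$ is ramified at $p$. Multiplying it by a character of conductor prime to $p$, we get a non-trivial character of $p$-power conductor which factors through $\Gal(M/\Q)$. Hence $\alpha_p=1$.
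\hfill$\Box$

\medskip
The remaining two proofs share the following set-up. Let $p\mid\delta$ and $k=v_p(\delta)$. Let $\zeta$ be a primitive $(p-1)$-st root of unity if $p$ is odd, and let $\zeta=-1$ if $p=2$. By (S2) there are $\sigma\in\rho_p(I_p)$ and a basis $e_1,e_2$ of $V_p$ in which $\sigma=\diag(\zeta,1)$ and all elements of $\rho_p(I_p)$ have the shape $\mat tx01$. We are free to rescale $e_2$. Note that
\begin{equation}\label{inertia}
\left[\sigma,\mat tx01\right]=U((\zeta-1)x).
\end{equation}
Put $\Lambda_j=\Z_pe_1+p^j\Z_pe_2$, so that
\[
K(\Lambda_j,p^n)=\{a\equiv d\equiv1\bmod p^n,\ b\in p^{n-j}\Z_p,\ c\in p^{n+j}\Z_p\}\qquad(n\ge1).
\]
Up to homothety, the $G_p$-stable lattices form a tree of diameter $k$, whose vertices correspond to the curves that are $p$-power isogenous to $E$. When $\Lambda_j$ is stable, we write $E_j$ for its curve and $\Delta_j$ for the minimal discriminant of $E_j$. If $\Lambda,\Lambda'$ are neighbors, then $K(\Lambda',p^{n+1})\subseteq K(\Lambda,p^n)$.

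We will repeatedly use the factorization
\begin{equation}\label{ldu}
\mat abcd=L(c/a)\,\diag(a,d-bc/a)\,U(b/a)\qquad(a\in\Z_p^\times),
\end{equation}
and the relation
\begin{equation}\label{unip}
(a-1)^2=-bc\qquad\text{for a unipotent matrix.}
\end{equation}
We also use Burnside's basis theorem: if a pro-$p$ group with $r$ generators maps onto $\F_p^r$, then no proper subgroup maps onto $\F_p^r$.

\medskip
\noindent\emph{Proof of Lemma \ref{odd}.}
Here $k\le2$. Every $\sigma$-stable lattice is homothetic to some $\Lambda_j$, so we may assume that the $G_p$-stable ones are $\Lambda_0,\dots,\Lambda_k$. Then $b\in\Z_p$ and $c\in p^k\Z_p$ on $G_p$. By (S2), $G_p=P\rtimes\langle\sigma\rangle$, where $P$ is the pro-$p$ subgroup defined by $a\equiv d\equiv1\bmod p$. The map
\[
\phi:P\to\F_p^2,\qquad \phi(g)=(b,\,c/p^k)\bmod p,
\]
is a homomorphism. Neither coordinate vanishes identically, since $\Lambda_{-1}$ and $\Lambda_{k+1}$ are not stable. Conjugation by $\sigma$ acts on $\phi(P)$ by $\diag(\zeta,\zeta^{-1})$. As $\zeta-1$ is a unit, \eqref{inertia} shows that
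\[
R_p=C_p\Theta,\qquad\text{where }\ \Theta=\{\diag(t,1):t\in\Z_p^\times\}\subseteq\rho_p(I_p).
\]
In particular, $\ell\ne p$ ramifies in $A_p$ if and only if $u_\ell\notin R_p$.

\emph{Case 1: $\phi(P)=\F_p^2$.} Since $a\bmod p^k$ is a character of $G_p$, the group $C_p$ lies in
\[
\Gamma=\{g\in SL_2(\Z_p):a\equiv1,\ c\equiv0\bmod p^k\}.
\]
By \eqref{ldu}, $\Gamma$ is generated by $U(1)$ and $L(p^k)$, whose product has $a=1+p^k$. The commutators $[\sigma,g]$ with $g\in P$ map onto $\F_p^2$ under $\phi$. So $C_p=\Gamma$ by Burnside's theorem, and
\[
R_p=\{g\in GL_2(\Z_p):c\equiv0,\ d\equiv1\bmod p^k\}.
\]
For $0\le j\le k$, this contains $K(\Lambda_j,p^n)$ exactly when $n\ge k$. Hence $\alpha_p=k$.

\emph{Case 2: $\phi(P)$ is a line.} This line is $\sigma$-stable and is not an axis, so $p=3$. The field cut out by $\phi$ is a cyclic cubic extension of $\Q(\sqrt{-3})$. It is unramified above $3$, because $c$ vanishes on inertia. Since $\Q(\sqrt{-3})$ has class number one, there is a prime $\ell_0\ne3$ such that both coordinates of $\phi(u_{\ell_0})$ are non-zero. By \eqref{unip}, $k=2$ and the line is spanned by $(1,-1)$.

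We pass to the basis $e_1,3e_2$ of $\Lambda_1$. In it, every $g\in P$ satisfies $g\equiv1\bmod3$ and $b+c\equiv0\bmod9$. For $n\ge1$, let $\mathfrak c_n\subseteq\mathfrak{sl}_2(\F_3)$ be the space of those $X$ for which $1+3^nX$ is congruent modulo $3^{n+1}$ to an element of $C_3$. Cubing shows that $\mathfrak c_n\subseteq\mathfrak c_{n+1}$.

The element $h=[\sigma,u_{\ell_0}]$ shows that $X=E_{12}-E_{21}$ lies in $\mathfrak c_1$. The commutator of $\diag(4,1)$ and $h$ shows that $[E_{11},X]=E_{12}+E_{21}$ lies in $\mathfrak c_2$. Hence $E_{12},E_{21}\in\mathfrak c_2$, and one more commutator with $h$ gives $[X,E_{12}]=E_{11}-E_{22}\in\mathfrak c_3$. Therefore $C_3$ contains $SK(\Lambda_1,27)$, and with it $U(9)$ and $L(9)$. By \eqref{ldu},
\begin{equation}\label{Q}
R_3\supseteq\{a\equiv d\equiv1\bmod27,\ b\equiv c\equiv0\bmod9\}.
\end{equation}
The right side contains $K(\Lambda_j,27)$ for $j=0,1,2$, so $\alpha_3\le3$.

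Next define $\psi(g)=d-bc/2\bmod27$ for $g\in P$. If $b(g)\equiv3x$ and $b(g')\equiv3x'$ modulo $9$, then
\[
\psi(gg')\equiv d(g)d(g')+\tfrac92(x^2+x'^2)\equiv\psi(g)\psi(g')\pmod{27}.
\]
So $\psi$ is a character of $P$. It is invariant under $\sigma$, and so extends to $G_3$ with $\psi(\sigma)=1$. It is trivial on $\Theta$, hence on $R_3$. It follows that $\diag(1,10)\notin R_3$, and so $\alpha_3=3$.

In fact $R_3=\ker\psi$. Given $g\in P\cap\ker\psi$, multiply it by a power of $h$ to make $\phi(g)=0$, and then by an element of $\Theta\cap P$ to make $a=1$. The result lies in the right side of \eqref{Q}.

\emph{Ramification.} Return to the basis $e_1,e_2$, and write $u_\ell=1+\mat zbc{-z}$. If $k=1$, then $p\mid z$ by \eqref{unip}, so $u_\ell\in R_p$. Let $k=2$, and put $\beta=v_p(b)$ and $\gamma=v_p(c)-2$. Then $2v_p(z)=\beta+\gamma+2$, and (S1) gives
\[
v_p(v_\ell(\Delta_0))=\min\{\beta,\gamma+2\},\qquad v_p(v_\ell(\Delta_2))=\min\{\beta+2,\gamma\}.
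\]
Thus $v_\ell(\Delta_0)=v_\ell(\Delta_2)$ if and only if $\beta=\gamma$. In Case 1, $u_\ell\notin R_p$ means that $v_p(z)\le1$, that is, $\beta=\gamma=0$. In Case 2 we have $\psi(u_\ell)=1-z+z^2/2$, so $u_\ell\notin R_3$ means that $v_3(z)\le2$. In that case $\beta$ and $\gamma$ vanish simultaneously, so the condition is $\beta=\gamma\le1$. These conditions agree with \eqref{deff}, and the lemma is proved, once we know the following.

\begin{sublemma}\label{special}
Case 2 occurs for $p=3$ if and only if $E$ is special. If it occurs, then $\delta=9$.
\end{sublemma}

\noindent\emph{Proof of Sublemma \ref{special}.}
The curve $y^2+a_1xy+a_3y=x^3$ has discriminant $a_3^3(a_1^3-27a_3)$. By V\'elu's formulas, its quotient by the point $(0,0)$ of order $3$ has discriminant $a_3(a_1^3-27a_3)^3$. When $(a_1,a_3)=(t,1)$, this quotient is the curve of the same shape with $(a_1,a_3)=(t+6,\,t^2+3t+9)$. We may then divide by $(0,0)$ again, obtaining a cyclic isogeny of degree $9$. In particular, $k=2$ if $E$ is special.

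Suppose that $k=2$. Then $E_2$ has a rational point of order $3$, with quotient $E_1$, and $E_1[3]\simeq\mu_3\oplus\Z/3\Z$. A $3$-division field contains the cube roots of the discriminant, so $\Delta_1$ is a cube. We may therefore write $E_2$ with $(a_1,a_3)=(t,1)$. Up to twelfth powers,
\[
\Delta_2=(t-3)(t^2+3t+9),\qquad\Delta_0=(t-3)^9(t^2+3t+9).
\]
The two coordinates of $\phi$ cut out the fields $\Q(E_j[3])=\Q(\mu_3,\sqrt[3]{\Delta_j})$ for $j=0,2$. So Case 2 occurs if and only if $\Delta_0/\Delta_2$ or $\Delta_0\Delta_2$ is a cube. In Case 2 we have $v_{\ell_0}(\Delta_0)=v_{\ell_0}(\Delta_2)\not\equiv0\bmod3$, which rules out the second alternative. Thus Case 2 occurs if and only if $t-3$ is a cube, and this proves the first assertion.

By (S3), it remains to show that $\mathcal E_s$ has no rational point of order $2$. Such a point satisfies $4x^3+(tx+1)^2=0$, where $t=s^3+3$. Then $x=-w^2$ and $tx+1=2w^3$ for some $w\in\Q^\times$, so that $s^3=(1+w)^2(1-2w)/w^2$. Writing $w=m/n$ in lowest terms, we see that
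\[
m\,n^2(m+n)^2(n-2m)
\]
is a non-zero cube. Put $2^i=\gcd(n,n-2m)$ and $3^j=\gcd(m+n,n-2m)$, where $i,j\in\{0,1\}$. The four linear factors have no other pairwise common divisors. Hence
\[
m=X^3,\qquad n=2^iY^3,\qquad m+n=3^jZ^3,\qquad n-2m=2^i3^jW^3
\]
with non-zero integers $X,Y,Z,W$. If $i=0$, then $X^3+Y^3=3^jZ^3$. If $i=1$, then $Y^3-X^3=3^jW^3$. Neither equation has a solution in non-zero integers \cite[Theorems 227 and 232]{hw}.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Lemma \ref{two}.}
Let $\delta$ be odd. The description of $C_2$ gives $A_2=\Q(\mu_{2^\infty},\sqrt\Delta)$. Write $D=D_2D'$, with $D_2\in\{1,-4,\pm8\}$ and $D'$ an odd fundamental discriminant. The largest subfield of $A_2$ that is unramified at $2$ is $\Q(\sqrt{D'})$. So $R_2$ is the kernel of $\sgn\cdot(\chi_{D_2}\circ\det)$, where $\chi_{D_2}$ is the Kronecker character. This group has level $\max\{2,|D_2|\}$, as required.

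From now on $1\le k=v_2(\delta)\le4$, and $G_2$ is a pro-$2$ group. Choose $\tau=\mat5x01\in\rho_2(I_2)$. Since $[\sigma,\tau]=U(-2x)$ and $\tau^2=U(6x)\diag(25,1)$, we have
\[
\Theta_8:=\{\diag(t,1):t\equiv1\bmod8\}\subseteq R_2 .
\]
Up to homothety, a $\sigma$-stable lattice is either some $\Lambda_j$, or the third neighbor $\Lambda_j'$ of some $\Lambda_j$. Modulo $2$, the element $\sigma$ is trivial on the former and non-trivial on the latter. A $G_2$-stable lattice has three stable neighbors if $G_2$ acts trivially on it modulo $2$, and one otherwise. So all interior vertices of the tree are among the $\Lambda_j$. After rescaling $e_2$, one of the following holds.
\begin{itemize}
\item[(A)] The stable lattices are $\Lambda_0,\dots,\Lambda_k$ and $\Lambda_1',\dots,\Lambda_{k-1}'$.
\item[(B)] We have $k=1$, and the stable lattices are $\Lambda_0$ and $\Lambda_0'$.
\end{itemize}
In situation (A), the maps $\phi_1=b\bmod2$ and $\phi_2=c/2^k\bmod2$ are non-trivial characters of $G_2$. They cut out $\Q(\sqrt{\Delta_0})$ and $\Q(\sqrt{\Delta_k})$.

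\emph{Case 1: (A) holds and $\phi_1\ne\phi_2$.} By \eqref{ldu}, the group
\[
\Gamma=\{g\in SL_2(\Z_2):b\equiv0\bmod2,\ c\equiv a-1\equiv0\bmod2^{k+1}\}
\]
has three generators. The map $\Phi=(b/2,\,c/2^{k+1},\,(a-1)/2^{k+1})\bmod2$ is a homomorphism from $\Gamma$ onto $\F_2^3$. For $g=\mat abcd\in G_2$, we have
\[
[\sigma,g]=\frac1{ad-bc}\begin{pmatrix}ad+bc&-2ab\\-2cd&ad+bc\end{pmatrix}\in\Gamma,
\]
and the image of this element under $\Phi$ is $(\phi_1(g),\phi_2(g),\phi_1(g)\phi_2(g))$. These vectors span $\F_2^3$, so $\Gamma\subseteq C_2$. Hence $R_2\supseteq\Theta_8\Gamma$ contains $K(\Lambda_j,2^n)$ for $0\le j\le k$ and $n=\max\{k+1,3\}$. If $k\ge2$, it also contains $K(\Lambda_j',2^{k+2})\subseteq K(\Lambda_j,2^{k+1})$. Thus $\alpha_2\le k+2$, which is enough.

\emph{Case 2: (A) holds and $\phi_1=\phi_2$.} This character is unramified at $2$, since $c$ vanishes on inertia. So there is an odd prime $\ell$ with $\phi_1(u_\ell)=\phi_2(u_\ell)=1$, and $k$ is even by \eqref{unip}.

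We first exclude $k=4$. The quotient of $y^2=x(x-A)(x-B)$ by $(0,0)$ is
\[
y^2=x\bigl(x^2+2(A+B)x+(A-B)^2\bigr),
\]
whose discriminant is $AB$ up to squares. Write $E_2$ as $y^2=(x-r_1)(x-r_2)(x-r_3)$, where the quotients by $(r_1,0)$ and $(r_2,0)$ are $E_1$ and $E_3$. Both of these have square discriminant. Twisting does not change discriminants up to squares, so we may assume that $r_2-r_1=1$. Then $r_3-r_1=\xi^2$ and $r_2-r_3=\eta^2$, with $\xi,\eta\in\Q^\times$ and $\xi^2+\eta^2=1$. The curves $E_1$ and $E_3$ become
\[
y^2=x(x+(1+\xi)^2)(x+(1-\xi)^2),\qquad y^2=x(x-(1+\eta)^2)(x-(1-\eta)^2),
\]
and on each the point $(0,0)$ leads back to $E_2$. So up to squares $\Delta_0=\pm\xi$ and $\Delta_4=\pm\eta$. Since $\phi_1=\phi_2$, we get $\xi/\eta=\pm w^2$ with $w\in\Q^\times$. Then $w^4+1$ is a square, contrary to Fermat's theorem \cite[Theorem 226]{hw}.

So $k=2$. Replace $e_2$ by $2e_2$, so that $e_1,e_2$ is a basis of the central lattice, which we now call $\Lambda$. Rescaling $e_2$ by a unit and raising $u_\ell$ to a unit power, we find in $G_2$ the element
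\[
u=1+2\nu,\qquad\nu=\mat11{-1}{-1}.
\]
Also $4\mid x$, because $\phi_1(\tau)=\phi_2(\tau)=0$. The third neighbor $\Lambda'$ of $\Lambda$ has the basis
\begin{equation}\label{fbasis}
f_1=e_1-e_2,\qquad f_2=-e_1-e_2 .
\end{equation}
We mark matrices in this basis by a prime. The element $\sigma$ interchanges $f_1$ and $f_2$, and we have $u=U'(-4)$ and $\sigma u\sigma=L'(-4)$.

We claim that $G_2$ contains an element of determinant $1$ with $b'\equiv c'\equiv0\bmod4$ and $a'\equiv9\bmod16$. If $8\mid x$, then $\tau f_1=rf_1+sf_2$, where $r=3-x/2$ is odd and $s=x/2-2\equiv2\bmod4$. In this case we take
\[
\tau\,U'(4)\,\tau^{-1}=1+\tfrac45\mat{-rs}{r^2}{-s^2}{rs}'.
\]
If $x\equiv4\bmod8$, we take $[\sigma,\tau]^2=1+2x\mat11{-1}{-1}'$. By the claim and \eqref{ldu},
\[
G_2\supseteq SK(\Lambda',8)\supseteq SK(\Lambda,16).
\]
Working again in the basis $e_1,e_2$, we conclude that $C_2$ contains the elements
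\begin{gather*}
[\sigma,U(16)]=U(-32),\qquad[\sigma,L(16)]=L(-32),\\
[u,U(16)]\equiv1+32[\nu,E_{12}]\equiv33\cdot I\pmod{64}.
\end{gather*}
By \eqref{ldu}, these generate $SK(\Lambda,32)$. Together with $\Theta_8$ this gives $K(\Lambda,32)\subseteq R_2$. Every other stable lattice is a neighbor of $\Lambda$, so $\alpha_2\le6$.

\emph{Case 3: (B) holds.} Inertia at $2$ preserves two lines in $\Lambda_0/2\Lambda_0$, namely those of $e_1$ and $e_1+e_2$, so it acts trivially there. The group $G_2$ does not act trivially, so some odd $\ell$ has $u_\ell\equiv\mat0110\bmod2$. Normalizing as before, we get $1+\nu\in G_2$. In the basis \eqref{fbasis} of $\Lambda_0'$, this element and its conjugate by $\sigma$ are $U'(-2)$ and $L'(-2)$. Applying \eqref{ldu} to $U'(2)L'(2)$, we also get $\diag(5,1/5)'\in G_2$.

One of $\tau$ and $\sigma\tau$ is trivial on $\Lambda_0'/2\Lambda_0'$. Applying \eqref{ldu} to it, we find $\diag(a,d)'\in G_2$ with $ad=\pm5$, so that $a/d\equiv\pm5\bmod8$. Its commutators with $U'(2)$ and $L'(2)$ show that $U'(8),L'(8)\in C_2$. Moreover,
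\[
[\sigma,\diag(5,1/5)']=\diag(1/25,25)'.
\]
Hence $C_2\supseteq SK(\Lambda_0',8)$. The group $C_2$ also contains
\[
[\sigma,U'(4)]\cdot[U'(2),L'(2)]\equiv1+4J\pmod8,\qquad\text{where }J=\mat1111'.
\]
Let $K^*$ be the group of automorphisms of $\Lambda_0'$ that are congruent to $1$ or $1+4J$ modulo $8$. We have shown that $K^*\cap SL_2\subseteq C_2$. For each matrix unit $E_{ij}$ of the basis $e_1,e_2$, the endomorphism $2E_{ij}$ of $\Lambda_0'$ is congruent to $J$ modulo $2$. Therefore $\Theta_8\subseteq K(\Lambda_0,8)\subseteq K^*$. Since $\det K^*=1+8\Z_2$, it follows that $K^*\subseteq R_2$. Thus $R_2$ contains both $K(\Lambda_0,8)$ and $K(\Lambda_0',8)$, and $\alpha_2\le3$.
\hfill$\Box$

\medskip
For a semi-stable curve, $\rad(\Delta_E)$ is the conductor $N_E$. Although the inequality of Theorem \ref{main} fails for some other curves, the following form of it may survive.

\begin{question}
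Does $m_E\le108\,N_E$ hold for every non-CM elliptic curve $E$ over $\Q$?
\end{question}

By \cite{jones2}, a positive answer to Question \ref{serreq} would give this with $108$ replaced by some absolute constant.

\end{document}
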